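# Three Partial Waves Characterize the Central Shape-Invariant Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb and harmonic oscillator potentials are shape invariant with the angular momentum ℓ as parameter. The usual derivations of this pair assume a form for the superpotential or for the ladder operators. Here we assume only that the energy levels of neighbouring partial waves are related as shape invariance predicts. We prove that a continuous confining potential, nondecreasing at large distance, is harmonic if this relation holds among three consecutive partial waves. Supersymmetry may be broken or unbroken at each step. We also prove that an exponentially decaying modification of the Coulomb potential, of any size, vanishes if two pairs of adjacent partial waves each share infinitely many levels. The number three is optimal: we construct new central potentials for which the relation holds exactly between two adjacent waves. In addition, we determine which separable central superpotentials admit a second shape-invariant step.

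## I. Introduction

Degeneracies in a spectrum usually point to a hidden structure. The hydrogen atom and the isotropic oscillator are the standard examples. In supersymmetric quantum mechanics (SUSY-QM) their degeneracies are explained by shape invariance: the partner of the radial Hamiltonian with angular momentum ℓ is, up to a constant, the one with ℓ+1 [2,3].

Classifications of shape-invariant potentials start from an assumption on the superpotential. It may be a finite sum of powers of the parameter [2], have a prescribed form in several parameters [4], or be independent of ħ [5]. Rational extensions [6] show that such assumptions do exclude examples.

For central forces, Koohrokhi, Izadpanah and Gerayloo [1] proposed the unified ansatz $W=g(\ell)f(r)-(\ell+1)/r$. It yields the Coulomb potential, the oscillator with either sign of the remainder, and ℓ-dependent Bessel and "central Pöschl–Teller" potentials. Other quantum analogues of Bertrand's theorem assume a factorization [7] or a special form of the eigenfunctions [8].

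Less is known when only the levels are used. The ordering theorems of Baumgartner, Grosse and Martin [9] exclude the hydrogenic or oscillator degeneracy when $\Delta V$ or $(V'/r)'$, respectively, has a fixed sign. They do not apply when the sign changes. Inverse spectral theory on a ball [10] recovers a potential from *prescribed* spectra. It has global uniqueness for infinitely many angular momenta, and local results for two. Isospectral deformations in two channels have recently been obtained with the help of magnetic fields [11].

In this paper we remove the ansatz and do not assume that a superpotential exists. No level is prescribed and no convexity condition is imposed. We show that the spectral consequence of shape invariance in three partial waves already selects the two classical potentials, and that two waves do not.

Section II states the results, and Sec. III completes the analysis of the separable ansatz. Section IV treats the Coulomb case. Sections V and VI treat confining potentials, with broken and unbroken SUSY. The new potentials are constructed in Sec. VII. Section VIII covers $D$ dimensions and an application, and Sec. IX concludes.

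## II. SUSY-QM and Spectral Shape Invariance

We set $\hbar=2m=1$. For real $\ell\ge0$ let
$$H_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+V(r)\tag{1}$$
on $L^2(0,\infty)$, with the regular (Friedrichs) boundary condition. Its discrete levels $E_{0,\ell}<E_{1,\ell}<\cdots$ are simple.

Put $a=\ell+1$. The classical superpotentials are
$$\begin{aligned}
V_0&=-2Z/r:& W&=Z/a-a/r,& E_*&=-Z^2/a^2,& R&=0,\\
V_0&=\omega^2r^2:& W&=\pm\omega r-a/r,& E_*&=\pm\omega(2a+1),& R&=\pm2\omega,
\end{aligned}\tag{2}$$
with $Z,\omega>0$. If $V=V_0+q$, then
$$H_-:=H_\ell-E_*=-\partial_r^2+W^2-W'+q,\qquad H_+:=H_{\ell+1}+R-E_*=-\partial_r^2+W^2+W'+q.\tag{3}$$
For $q=0$ these operators are superpartners, so
$$E_{n,\ell+1}+R=E_{n+\epsilon,\ell}\qquad(n=0,1,2,\dots).\tag{4}$$
Here $\epsilon=1$ for unbroken SUSY, and $\epsilon=0$ for broken SUSY, which is the lower sign in Eq. (2).

For an arbitrary $V$, we call the step $\ell\to\ell+1$ **spectrally shape invariant** if Eq. (4) holds for some real $R$ and some $\epsilon\in\{0,1\}$.

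**Theorem 1.** Let $V=-2Z/r+q$ with $Z>0$. Assume that $q$ is real and continuous on $(0,\infty)$, that $rq$ is bounded near $0$, and that $q=O(e^{-2\eta r})$ at infinity for some $\eta>0$.

(a) If $H_\ell$ and $H_{\ell+1}$ have infinitely many discrete levels in common, then $q$ is a finite sum
$$q(r)=\sum_n c_n\,f_\ell(r,\kappa_n)\,f_{\ell+1}(r,\kappa_n).\tag{5}$$
Here $f_\ell(r,\kappa)$ is the decaying solution at energy $-\kappa^2$, and each $-\kappa_n^2$ is a level of $H_\ell$ or $H_{\ell+1}$.

(b) If this happens for two different values of ℓ, then $q=0$. One value suffices if $q$ decays faster than every exponential.

In this class the levels accumulate only at zero, so Eq. (4) forces $R=0$ and implies the hypothesis of (a).

**Theorem 2.** Let $V$ be continuous on $[0,\infty)$, nondecreasing for large $r$, and tend to $+\infty$. If the steps $\ell\to\ell+1$ and $\ell+1\to\ell+2$ are spectrally shape invariant for one value of ℓ, then $V=V(0)+\omega^2r^2$ for some $\omega>0$.

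The two steps may have different $R$ and different $\epsilon$.

**Theorem 3.** For every $\ell\ge0$ and each of the three superpotentials (2), there are one-parameter families of exponentially decaying $q\ne0$ such that $V_0+q$ satisfies Eq. (4) with the same $R$ and $\epsilon$ as $V_0$. These potentials belong to the class of Theorem 1 or Theorem 2, respectively.

## III. The Separable Ansatz

The Bessel superpotential of Ref. [1] solves the shape-invariance condition for one step. We first ask when a second step exists within that ansatz.

**Proposition.** Let $W_j=g_jf(r)-(a+j)/r$ for $j=0,1,2$, with $f\in C^1$, $f\not\equiv0$ and $g_j\ne0$. Suppose that $W_j^2+W_j'-W_{j+1}^2+W_{j+1}'$ is constant for $j=0,1$. Then $f$ is constant, or $f=c_1r+c_2/r$, or $W_j=(a+j)h$ with $h'=h^2+\text{const}$.

*Proof.* If $g_j+g_{j+1}=0$ for some $j$, the condition says that $f/r$ is constant. Otherwise it reads
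$$f'=d_jf^2-2m_j\frac fr+\rho_j,\qquad d_j=g_{j+1}-g_j,\quad m_j=\frac12+\frac{d_j(a+j+\frac12)}{g_j+g_{j+1}},\tag{6}$$
with constants $\rho_j$. As a solution of a Riccati equation, $f$ continues meromorphically along every path in $\mathbb C\setminus\{0\}$.

Subtracting the two equations gives $\alpha f^2+\alpha' f/r+\alpha''=0$. If all three coefficients were nonzero, $f$ would have a square-root branch point at some $r\neq0$. So, unless $\alpha=\alpha'=0$, the function $f$ is proportional to $1$, $r$ or $1/r$.

It remains to consider $d_0=d_1=d$ and $m_0=m_1$. If $d=0$, Eq. (6) gives $f=\rho_0r/2+c_2/r$. If $d\ne0$, then $m_0=m_1$ gives $g_j=d(a+j)$. Hence $W_j=(a+j)h$ with $h=df-1/r$, and the condition becomes $h'=h^2+\text{const}$. ∎

All these cases are conventional [2]. The central Pöschl–Teller superpotentials of Ref. [1] are not among them, so they do not extend to a separable hierarchy. From now on $V$ is independent of ℓ and no ansatz is made.

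## IV. The Coulomb Case

We prove Theorem 1. In this section the subscripts $0,1$ refer to $\ell,\ell+1$, and $W,E_*$ are the Coulomb data in Eq. (2). The method is a two-channel version of the Deift–Trubowitz trace formula [12].

### A. An almost conserved bilinear form

For solutions of $H_0u=Eu$ and $H_1v=Ev$, define
$$\beta(u,v)=(u'+Wu)(v'-Wv)+(E-E_*)uv .$$
Equation (3) gives
$$(u'+Wu)'=W(u'+Wu)+(E_*+q-E)u,\qquad (v'-Wv)'=-W(v'-Wv)+(E_*+q-E)v .$$
Therefore
$$\beta(u,v)'=q\,(uv)'.\tag{7}$$

Let $\Omega=\{E=-\kappa^2:|\mathrm{Re}\,\kappa|<\eta\}$. This connected open set contains $[0,\infty)$. The potentials tend to zero at infinity. So, by Gronwall's inequality, solutions with fixed Cauchy data and their derivatives are $O(e^{\eta'r})$ with $\eta'<\eta$, locally uniformly in $\Omega$. By Eq. (7), the limit $\beta_\infty(u,v)$ as $r\to\infty$ exists. It is analytic in $\Omega$ whenever the Cauchy data are.

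Let $\phi_j\sim r^{\ell+j+1}$ be the regular solutions, which are entire in $E$. At a common level both decay, so $\beta_\infty(\phi_0,\phi_1)=0$ there. The common levels accumulate at $0\in\Omega$. Hence
$$\beta_\infty(\phi_0,\phi_1)=0\quad\text{for all }E\in\Omega.\tag{8}$$

Fix $r>0$, and let $s_j$ be the solution with $s_j(r)=0$ and $s_j'(r)=1$. The function
$$p(r,E)=\beta_\infty(s_0,s_1)=1+\int_r^\infty q\,(s_0s_1)'\,dx\tag{9}$$
is analytic in $\Omega$. For $E=k^2\to+\infty$, Gronwall's inequality gives $k|s_j(x)|+|s_j'(x)|\le C(x/r)^{C/k}$. Thus $p\to1$ along the positive axis.

### B. The function $p$ is rational in the energy

For $\mathrm{Re}\,\kappa>0$ put $\zeta=Z/\kappa$ and $h=e^{-\kappa r}r^\zeta$. The decaying solution is $f_\ell=hm$, where
$$m(r)=1+\int_r^\infty\Big(\int_r^s\frac{h(s)^2}{h(x)^2}dx\Big)\Big[q(s)+\frac{\ell(\ell+1)-\zeta(\zeta-1)}{s^2}\Big]m(s)\,ds .$$
The function $|h|$ decreases for $r\ge Z/|\kappa|^2$. One integration by parts then shows that the inner integral is $O(1/\kappa)$. So $m=1+O(1/\kappa)$ at fixed $r$, uniformly for large $\kappa$ in the right half-plane. At fixed $\kappa$,
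$$f_\ell=e^{-\kappa r}r^\zeta\Big[1+\frac{\ell(\ell+1)-\zeta(\zeta-1)}{2\kappa r}+O(r^{-2})\Big].\tag{10}$$

Let $F_j=f_j\phi_j'-f_j'\phi_j$. Its zeros are simple and are the levels of $H_j$. Away from them, $\phi_j\sim F_j/(2\kappa h)$ and $\phi_j'/\phi_j\to\kappa$ at infinity. With $\kappa_*=Z/a$ we obtain
$$\beta_\infty(f_0,f_1)=0,\quad \beta_\infty(f_0,\phi_1)=(\kappa_*-\kappa)F_1,\quad \beta_\infty(\phi_0,f_1)=-(\kappa_*+\kappa)F_0 .$$
Insert $s_j=[f_j(r)\phi_j-\phi_j(r)f_j]/F_j$ in Eq. (9) and use Eq. (8). For $0<\mathrm{Re}\,\kappa<\eta$ this gives
$$p=(\kappa+\kappa_*)\frac{f_0\phi_1}{F_1}+(\kappa-\kappa_*)\frac{\phi_0f_1}{F_0}.\tag{11}$$

The right side is meromorphic in $E\in\mathbb C\setminus[0,\infty)$, so $p$ extends meromorphically to the whole plane. Its poles are simple and lie among the finitely many levels $E_n=-\kappa_n^2\le-\eta^2$. At a zero of $F_j$ we have $\phi_j\propto f_j$. Hence the residues have the form $g_n(r)=\frac12c_nf_0(r,\kappa_n)f_1(r,\kappa_n)$.

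The diagonal Green function $f_j\phi_j/F_j$ is a Herglotz function of $E$, so it is bounded by $C(1+|E|^2)/|\mathrm{Im}\,E|$. Also $f_0/f_1\to1$ as $\kappa\to\infty$. On a large circle $|E|=L$ we have $|1-E^2/L^2|=2|\mathrm{Im}\,E|/L$, and Eq. (11) yields
$$|(1-E^2/L^2)\,p|\le CL^{3/2}.$$
The Laurent coefficients of $p$ at infinity therefore obey $|p_k-p_{k-2}L^{-2}|\le CL^{3/2-k}$. Letting $L\to\infty$ shows that $p_k=0$ for $k\ge2$. So $p$ is rational. Since $p\to1$ on the positive axis,
$$p(r,E)=1+\sum_n\frac{g_n(r)}{E-E_n}.\tag{12}$$

### C. Recovering the potential

For a product $y=uv$ and $w=uv'-u'v$, Eq. (3) gives
$$w'=2W'y,\qquad \beta=\tfrac12y''+Ww+(2E-2E_*-2W^2-q)y .$$
Integrating $w'$ and Eq. (7) from $1$ to $r$, we find
$$2Ey+\mathcal Ly\in\mathrm{span}\{1,1/r\},\tag{13}$$
where
$$\mathcal Ly=\tfrac12y''+2W\int_1^rW'y-(2E_*+2W^2+q)y-\int_1^rqy' .$$

By Eq. (11), $p(\cdot,E)$ is a linear combination of such products, so it satisfies Eq. (13). Substitute Eq. (12) and let $E\to\infty$. Modulo $\mathrm{span}\{1,1/r\}$ we have $2E\equiv0$ and $\mathcal L1\equiv-q$. Hence $q-2\sum_ng_n$ lies in this span. It decays exponentially, so it vanishes. This proves Eq. (5).

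Suppose now that $q\ne0$. Let $\kappa$ be the smallest $\kappa_n$ with a nonzero coefficient, and call that coefficient $c$. By Eq. (10),
$$q=c\,e^{-2\kappa r}r^{2\zeta}\Big[1+\frac{(\ell+1)^2-\zeta(\zeta-1)}{\kappa r}+O(r^{-2})\Big].\tag{14}$$
Thus $q$ does not decay faster than every exponential. Moreover, its tail determines $\kappa$, then $c$, and then ℓ. This proves (b). ∎

## V. Confining Potentials

Let $V$ satisfy the hypotheses of Theorem 2, normalized by $V(0)=0$. In Secs. V and VI the subscript $j=0,1,2$ refers to the wave $\ell+j$, and $\nu=\ell+\frac32$.

We need three ingredients: a bound on the growth of $V$, an inequality for the levels, and an inequality for heat traces.

### A. Growth of the potential

**Lemma 1.** The sums $S_j(\lambda)=\sum_n(\lambda-E_{n,j})_+$ satisfy $S_j-S_{j+1}=\lambda/2+O(\sqrt\lambda)$ as $\lambda\to\infty$.

*Proof.* It suffices to compare $S_0$ and $S_1$. We localize as in the variational proof of two-term Weyl laws [13].

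Let $h_j$ be the operator $H_j$ with $V=0$. Let $P_j$ and $P_j^0$ be the spectral projections of $H_j$ and $h_j$ below $\lambda$. Their densities are $O(\sqrt\lambda)$ uniformly in $r$, by the free heat-kernel bound at time $1/\lambda$. Choose smooth functions with $\xi^2+\bar\xi^2=1$, where $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. Put $S_j^0=\mathrm{Tr}\,\xi(\lambda-h_j)_+\xi$.

For $\{i,j\}=\{0,1\}$, the trial density matrix $\xi P_i^0\xi+\bar\xi P_j\bar\xi$ lies between $0$ and $1$. The variational principle gives
$$-S_i\le\mathrm{Tr}(H_i-\lambda)\xi P_i^0\xi+\mathrm{Tr}(H_i-\lambda)\bar\xi P_j\bar\xi .$$
The first term is $-S_i^0+O(\sqrt\lambda)$. In the second, replacing $H_i$ by $H_j$ costs $O(\sqrt\lambda)$, because $r^{-2}$ is integrable on $[1,\infty)$. By the IMS localization formula, the second term is then
$$-S_j-\mathrm{Tr}(H_j-\lambda)\xi P_j\xi+O(\sqrt\lambda)\le-S_j+S_j^0+O(\sqrt\lambda).$$
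Using both choices of $(i,j)$, we get $S_0-S_1=S_0^0-S_1^0+O(\sqrt\lambda)$.

Let $\mu=\ell+\frac12$. The generalized eigenfunctions of $h_j$ are $\sqrt{kr}\,J_{\mu+j}(kr)$. We use the Bessel identities [14]
$$x(J_\mu^2-J_{\mu+1}^2)=(xJ_\mu J_{\mu+1})',\qquad \mathcal J(x):=\int_0^xJ_\mu J_{\mu+1}=\tfrac12+O(1/x).$$
Integration by parts in $r$ and in $k$ gives
$$S_0^0-S_1^0=-\int_1^2(\xi^2)'\int_0^{\sqrt\lambda}2k\,\mathcal J(kr)\,dk\,dr=\frac\lambda2+O(\sqrt\lambda).\qquad∎$$

**Lemma 2.** There is $\omega>0$ such that each of the two steps has $R=2\omega(2\epsilon-1)$, and
$$q:=V-\omega^2r^2=O(r^{4/3})\quad(r\to\infty).\tag{15}$$

*Proof.* Let $\mathcal N=S_0'$ be the counting function of $H_0$. Equation (4) gives $S_1(\lambda)=S_0(\lambda+R)-\epsilon\lambda+O(1)$. By Lemma 1,
$$\int_\lambda^{\lambda+R}\mathcal N=(\epsilon-\tfrac12)\lambda+O(\sqrt\lambda).$$
Since $\mathcal N$ is monotone, $R=2\omega(2\epsilon-1)$ for some $\omega>0$, and $\mathcal N=\lambda/4\omega+O(\sqrt\lambda)$. The counting function of $H_1$ has the same asymptotics, so the second step has the same $\omega$.

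Let $V$ be nondecreasing on $[r_0,\infty)$, with $r_0\geq1$, and let $\varrho(s)$ be the length of $\{V<s\}$. A Dirichlet box on $[r_0,\varrho(\lambda/2)]$, together with $\mathcal N=O(\lambda)$, shows that $\varrho(\lambda)=O(\sqrt\lambda)$.

Now apply Dirichlet–Neumann bracketing at $r_0,r_0+1,\dots$, up to the first point beyond $\varrho(\lambda)$. The interval $[0,r_0]$ contributes $O(\sqrt\lambda)$. Each unit interval has a rounding and centrifugal error $O(1)$. By monotonicity, the upper and lower Riemann sums differ by $O(\sqrt\lambda)$. Hence
$$\pi\mathcal N(\lambda)=\int\sqrt{(\lambda-V)_+}\,dr+O(\sqrt\lambda)=\frac12\int_{-\infty}^\lambda\frac{\varrho(s)\,ds}{\sqrt{\lambda-s}}+O(\sqrt\lambda).$$

Put $\tau(s)=\varrho(s)-\sqrt{s_+}/\omega$ and $g(\lambda)=\int_{-\infty}^\lambda\tau(s)(\lambda-s)^{-1/2}ds$. We have shown that $g=O(\sqrt\lambda)$. By Abel inversion, for $0<d\le\lambda$,
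$$\int_\lambda^{\lambda+d}\tau=\frac1\pi\int g(s)\big[(\lambda+d-s)_+^{-1/2}-(\lambda-s)_+^{-1/2}\big]ds=O(\sqrt{\lambda d}),$$
because the bracket has $L^1$ norm $4\sqrt d$.

Since $\varrho$ is monotone, averaging over the intervals of length $d\le\lambda/2$ on either side of $\lambda$ gives $|\tau(\lambda)|\le C(\sqrt{\lambda/d}+d/\sqrt\lambda)$. The choice $d=\lambda^{2/3}$ yields $\tau=O(\lambda^{1/6})$.

For large $r$ we have $\varrho(V(r))\le r\le\varrho(V(r)+1)$. Thus $r=\sqrt V/\omega+O(V^{1/6})$, which is Eq. (15). ∎

### B. An inequality for the levels

For $N\ge1$ define
$$\Gamma_N=E_{N-1,2}-E_{N,0},\qquad \Sigma_N=\sum_{n<N}(E_{n,2}-2E_{n,1}+E_{n,0}).$$
Both vanish for the oscillator. The next proof combines the dipole sum rule, used for ground states by Bertlmann and Martin [15], with a finite-rank lower bound of Bazley–Fox type [16].

**Lemma 3.** If $V$ is not harmonic, then $\max(\Gamma_N,\Sigma_N)>0$ for every $N\geq1$.

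*Proof.* Assume $\Gamma_N\le0$. Let $\mathcal E$ be the span of the first $N$ eigenfunctions of $H_0$, and let $\Pi$ project onto it. On $\mathcal E$ define the matrices $h=H_0|_{\mathcal E}$ and $M=\Pi r^2\Pi$.

On the trial space $r\mathcal E$, the Gram matrix is $M$ and the form of $H_1$ is $\frac12(Mh+hM)+2\nu$. Ky Fan's principle gives
$$\sum_{n<N}E_{n,1}\le\mathrm{Tr}\,h+2\nu\,\mathrm{Tr}\,M^{-1},\tag{16}$$
with equality only if $r\mathcal E$ is invariant under $H_1$.

Next, $H_2=H_0+4\nu/r^2$. Expanding $\|\psi/r-rM^{-1}\Pi\psi\|^2\ge0$ shows that $r^{-2}\ge\Pi M^{-1}\Pi$. Let $k<N$, and let $\psi\neq0$ lie in the span of the first $k+1$ eigenfunctions of $H_2$. Then
$$0\ge\langle\Pi\psi,(h+4\nu M^{-1}-E_{k,2})\Pi\psi\rangle+(E_{N,0}-E_{k,2})\|\psi-\Pi\psi\|^2 .$$
The last term is nonnegative. Also $\Pi\psi\ne0$, since otherwise $\langle\psi,H_2\psi\rangle>\langle\psi,H_0\psi\rangle\ge E_{N,0}\|\psi\|^2$.

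By min–max, the eigenvalue of $h+4\nu M^{-1}$ with index $k$ is at most $E_{k,2}$. Summing over $k$,
$$\mathrm{Tr}\,h+4\nu\,\mathrm{Tr}\,M^{-1}\le\sum_{n<N}E_{n,2}.\tag{17}$$
Equations (16) and (17) give $\Sigma_N\ge0$.

If $\Sigma_N=0$, equality holds in Eq. (16). Write the elements of $\mathcal E$ as $u=r^{\ell+1}y(x)$ with $x=r^2$, and let $\mathcal F$ be the space of these $y$. We have
$$H_1(ru)=rH_0u-4r^{\ell+2}y_x,\qquad H_0u=r^{\ell+1}(Vy-4xy_{xx}-4\nu y_x).$$
So $\mathcal F$ is invariant under $\partial_x$, and hence under $V-4x\partial_x^2$. Its elements are therefore exponential polynomials. Since the ground state has no zero, $V$ is smooth for $r>0$.

The commutator of the two operators is $V_x-4\partial_x^2$, so multiplication by $V_x$ preserves $\mathcal F$. This multiplication has an eigenvector in the complexification of $\mathcal F$. Hence $V_x$ is constant and $V$ is harmonic. ∎

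### C. An inequality for heat traces

Put $\theta=2\omega t$, and let $E^0_{n,j}=2\omega(2n+\nu+j)$ be the oscillator levels. Define
$$X_j=\frac1t\sum_n\big(e^{-tE^0_{n,j}}-e^{-tE_{n,j}}\big).$$
For any triple $X=(X_0,X_1,X_2)$ write
$$\Delta_1X=X_0-X_2,\qquad \Delta_2X=\cosh\theta\,(X_0+X_2)-2X_1 .$$

**Lemma 4.** (a) $X_j-X_{j+1}\to0$ as $t\to0$.

(b) It is impossible that both $\Delta_1X\ge0$ and $\Delta_2X>0$ for all small $t$.

*Proof.* By the Hardy–Hille formula [14], the diagonal heat kernel of the oscillator is
$$K_j(r)=\frac{\omega r}{\sinh\theta}\,e^{-\omega r^2\coth\theta}\,I_{\nu-1+j}\Big(\frac{\omega r^2}{\sinh\theta}\Big).$$
The recurrence $I_{\nu-1}(y)-I_{\nu+1}(y)=2\nu I_\nu(y)/y$ gives $\Delta_1K=(2\nu/r)e^{-\omega r^2\coth\theta}I_\nu$. Differentiating in $\theta$ and using $2I_\nu'=I_{\nu-1}+I_{\nu+1}$, we obtain
$$\sinh\theta\,\partial_\theta\Delta_1K+\nu\,\Delta_2K=0.\tag{18}$$
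Since $e^{-y}(I_\mu-I_{\mu+1})(y)\le Cy^{-1/2}(1+y)^{-1}$, we also have, for $t\le1$ and some $c>0$,
$$0\le K_j-K_{j+1}\le C\,\frac{\sqrt t}{t+r^2}\,e^{-ctr^2}.\tag{19}$$

The first-order terms $T_j=\int qK_j\,dr$ satisfy Eq. (18) as well. From Eqs. (15) and (19), and from $q(r)\to0$ as $r\to0$, we get $T_j-T_{j+1}\to0$.

For the higher orders we use the Feynman–Kac formula [17]. Let $m_j$ be the Wiener measure on closed paths $x_s>0$ of duration $t$, integrated over the starting point and weighted by
$$\exp\Big(-\Lambda_j\int_0^tx_s^{-2}ds-\omega^2\int_0^tx_s^2\,ds\Big),\qquad\Lambda_j=(\ell+j)(\ell+j+1).$$
Under $m_j$, each $x_s$ has distribution $K_j(r)\,dr$. With $\Phi=\int_0^tq(x_s)\,ds$, we have
$$X_j=T_j-Y_j,\qquad Y_j=\frac1t\int(e^{-\Phi}-1+\Phi)\,dm_j .$$

The integrand is nonnegative, so $Y$ is a nonnegative, decreasing and convex function of $\Lambda$. Since $\Lambda_1-\Lambda_0=2\nu-1$ and $\Lambda_2-\Lambda_1=2\nu+1$, convexity gives $4\nu Y_1\le(2\nu+1)Y_0+(2\nu-1)Y_2$. Consequently
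$$\nu\,\Delta_2Y\ge-\tfrac12\Delta_1Y.\tag{20}$$

To bound $\Delta_1Y$, we use three facts:

- the measure $m_0-m_2$ is positive;
- $e^{-\Phi}-1+\Phi\le\Phi^2e^{|\Phi|}$ and $\Phi^2\le t\int_0^tq(x_s)^2ds$;
- $|q|\le C+\frac34\omega^2r^2$.

Let $\tilde K_j$ be the kernel with frequency $\omega/2$. Then Eqs. (15) and (19) give
$$0\le\Delta_1Y\le t\,e^{Ct}\int q^2\,\Delta_1\tilde K\,dr=O(t^{2/3}).\tag{21}$$
Since $0\le Y_j-Y_{j+1}\le\Delta_1Y$, this proves (a).

Suppose the inequalities in (b) hold. Integrate Eq. (18) for $T=X+Y$ from $0$ to $\theta$, using $\Delta_1T\to0$, Eq. (20) and $\sinh\theta\geq\theta$. With $Q(\theta)=\int_0^\theta\Delta_1Y\,d\theta'/\theta'$, the result is
$$0<\Delta_1X+\nu\int_0^\theta\frac{\Delta_2X}{\sinh\theta'}\,d\theta'\le\tfrac12Q-\theta Q' .$$
So $Q/\sqrt\theta$ is strictly decreasing for small $\theta$. By Eq. (21) it is nonnegative and tends to $0$ as $\theta\to0$. This is a contradiction. ∎

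## VI. Broken and Unbroken SUSY

We now complete the proof of Theorem 2. Suppose that $V$ is not harmonic, and let $\epsilon_0,\epsilon_1$ be the types of the two steps.

Put $\delta_n=E_{n,0}-E^0_{n,0}$. By Lemma 2 the remainders equal those of the oscillator. So the level shifts in the waves $1$ and $2$ are $\delta_{n+\epsilon_0}$ and $\delta_{n+\epsilon_0+\epsilon_1}$.

Let $b_n=(1-e^{-t\delta_n})/t$. This is an increasing function of $\delta_n$, has the same sign, and tends to $\delta_n$ as $t\to0$. We have
$$X_0=e^{-\nu\theta}\sum_ne^{-2n\theta}b_n.\tag{22}$$
If $\delta_n\to\delta_\infty\in[-\infty,\infty]$, it follows that $2\theta X_0\to\delta_\infty$.

A broken step gives $X_{j+1}=e^{-\theta}X_j$. An unbroken step gives $X_{j+1}=e^\theta(X_j-\text{its first term})$. We show that each of the four patterns contradicts Lemma 4(b).

### A. Both steps broken

Here $\Sigma_N=0$ and $\Gamma_N=\delta_{N-1}-\delta_N$. By Lemma 3, $\delta_n$ is strictly decreasing. Lemma 4(a) gives $(1-e^{-\theta})X_0\to0$, so $\delta_\infty=0$. Thus all $\delta_n$ are positive and $X_0>0$. Then
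$$\Delta_1X=(1-e^{-2\theta})X_0>0,\qquad \Delta_2X=2e^{-\theta}\sinh^2\theta\,X_0>0 .$$

### B. One step broken and one unbroken

In either order, $\Gamma_N=0$ and $\Delta_1X=e^{-\nu\theta}b_0$. Lemma 4(a) gives $\delta_0=0$, so $\Delta_1X=0$.

If the broken step comes first, then $\Sigma_N=\delta_N$, which is positive by Lemma 3. So $X_0>0$ and $X_1=e^{-\theta}X_0$. Hence $\Delta_2X=2\sinh\theta\,X_0>0$.

If the unbroken step comes first, then $\Sigma_N=-\delta_N>0$. So $X_0<0$ and $X_1=e^\theta X_0$. Hence $\Delta_2X=-2\sinh\theta\,X_0>0$.

### C. Both steps unbroken

Applied to the two steps, Lemma 4(a) gives $\theta X_0\to\delta_0$ and $\theta X_1\to\delta_1$. Since $X_0-X_1\to0$, we have $\delta_0=\delta_1$. Therefore $\Sigma_N=\Gamma_N=\delta_{N+1}-\delta_N$.

By Lemma 3, $\delta_1<\delta_2<\cdots$, and Eq. (22) gives $\delta_\infty=2\delta_0$. So $0<\delta_n<2\delta_0$, which implies $0<b_n<2b_0$.

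Put $\sigma=\sum_{n\ge2}e^{-2n\theta}b_n$. Then $\sigma>0$ and $(e^{2\theta}-1)\sigma<2e^{-2\theta}b_0$. The three traces are
$$e^{\nu\theta}X_0=(1+e^{-2\theta})b_0+\sigma,\qquad e^{\nu\theta}X_1=e^{-\theta}b_0+e^\theta\sigma,\qquad e^{\nu\theta}X_2=e^{2\theta}\sigma .$$
It follows that
$$e^{\nu\theta}\Delta_1X>(1-e^{-2\theta})b_0>0,\qquad e^{\nu\theta}\Delta_2X=2\sinh^2\theta\,(e^{-\theta}b_0+e^\theta\sigma)>0 .$$

All four patterns are impossible, so $V$ is harmonic. ∎

## VII. New Potentials with One Shape-Invariant Step

Equation (5) suggests how to prove Theorem 3. Choose any $W$ from Eq. (2), and any discrete level $e_0>0$ of $H_+$ at $q=0$. It is also a level of $H_-$.

For small bounded continuous $q$, let $u[q]$ and $v[q]$ be the corresponding normalized eigenfunctions of $H_-$ and $H_+$, with eigenvalues $e$ and $e'$. By perturbation theory for simple isolated eigenvalues, they depend analytically on $q$ in the form domain, and hence in the supremum norm. For small $\gamma\ne0$, the contraction principle therefore gives a solution of
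$$q=\gamma\,u[q]\,v[q].\tag{23}$$

This $q$ is nonzero, is $O(r^{2\ell+3})$ at the origin, and tends to zero at infinity. So $u$, $v$, $q$ and their derivatives decay exponentially. In particular, $V_0+q$ lies in the class of Theorem 1 or Theorem 2.

With $A=\partial_r+W$ and $A^\dagger=-\partial_r+W$, Eq. (3) gives
$$H_+A-AH_-=-q',\qquad H_-A^\dagger-A^\dagger H_+=q'.\tag{24}$$
Taking the matrix element of the first relation between $v$ and $u$,
$$(e'-e)\langle v,Au\rangle=-\gamma\int(uv)'\,uv\,dr=0 .$$
As $\gamma\to0$, $|\langle v,Au\rangle|\to\sqrt{e_0}$. Hence $e'=e$ for small $\gamma$.

We now correct $A$ by a Volterra term of the kind used by Abraham and Moses [18]:
$$B\phi=A\phi-\frac\gamma2\,v\int_0^ru\phi,\qquad \tilde B\psi=A^\dagger\psi+\frac\gamma2\,u\int_0^rv\psi .\tag{25}$$
Let $\phi\sim r^a$ be an eigenfunction of $H_-$ with discrete eigenvalue $\lambda$. Then $(e-\lambda)\int_0^ru\phi=u\phi'-u'\phi$, and differentiation gives
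$$(H_+-\lambda)\Big(v\int_0^ru\phi\Big)=-2(uv)'\phi .$$
By Eqs. (23) and (24), $(H_+-\lambda)B\phi=0$. The function $B\phi$ decays at infinity.

To find its behaviour at the origin, put $\psi_*=e^{-\int W}$. Then $(\psi_*A\phi)'=(q-\lambda)\psi_*\phi$, so $B\phi\sim-\lambda r^{a+1}/(2a+1)$ when $\lambda\neq0$. Thus every nonzero level of $H_-$ is a level of $H_+$.

In the same way, $\tilde B$ maps an eigenfunction $\psi\sim r^{a+1}$ of $H_+$ to an eigenfunction $\tilde B\psi\sim-(2a+1)r^a$ of $H_-$ with the same eigenvalue. Thus every level of $H_+$ is a level of $H_-$.

For small $\gamma$, the operator $H_+$ is bounded below by a fixed positive constant. In the broken case so is $H_-$, and the two spectra coincide. In the unbroken case $H_-$ has one level near zero. It is not a level of $H_+$, so it equals zero, and all the other levels coincide. This is Eq. (4). ∎

No first-order superpotential connects $H_\ell$ and $H_{\ell+1}+R$ for these potentials. Such a superpotential would differ from $W$ by a constant, which would make $q$ a combination of $1$, $r$ and $1/r$. Spectral shape invariance is therefore strictly weaker than the operator condition.

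## VIII. $D$ Dimensions and an Application

In $D$ dimensions the radial operator is Eq. (1) with $\ell\to\ell+(D-3)/2$. Our proofs allow every real $\ell\ge0$. The three theorems therefore hold for all partial waves when $D\ge3$, and for nonzero angular momentum when $D=2$.

As an application, consider a Rydberg electron outside an ionic core described by a local, ℓ-independent potential $q\neq0$ as in Theorem 1. At most one pair of adjacent Rydberg series can then have infinitely many exactly coinciding levels. If the core has finite range, no adjacent pair can. By Theorem 3, an exponentially decaying core can produce one such pair.

## IX. Conclusion

The scheme of Ref. [1] obtains the Coulomb and oscillator potentials from a separable superpotential. We have obtained the same two potentials from the levels of three consecutive partial waves alone, and shown that two waves are not enough. For confining potentials no growth rate or differentiability is assumed, and all four combinations of broken and unbroken SUSY are covered. For Coulomb tails, every two-wave exception has the form (5).

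Three extensions remain outside these results: Coulomb perturbations that decay more slowly than exponentially, confining potentials that are singular at the origin or not eventually monotone, and triples of nonadjacent partial waves.
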